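# A short proof of the anisotropic scaling theorem for the random grain model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipauskaitė and Surgailis found all anisotropic scaling limits of the planar random grain model with heavy-tailed grain areas, by a separate analysis of each regime. We give one short proof of the whole classification. A rotation turns the overlap of a grain with the observation window into a kernel that depends continuously on a compact set of angles. What remains is a scalar integral governed by a concave piecewise linear function. Its maximum is attained at a point or on an interval, and either case is one application of dominated convergence. The proof needs weaker hypotheses than the original and works unchanged in every dimension.

## 1. The theorem

Fix $0<p<1$, $q=1-p$, and a bounded Borel set $B\subset\mathbb R^2$ of area $|B|$. Let $F$ be a probability distribution on $(0,\infty)$ with

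$$F(r,\infty)\sim (c/\alpha)\,r^{-\alpha}\quad(r\to\infty),\qquad 1<\alpha<2,\quad c>0. \tag{1}$$

Let $\{(\xi_i,R_i)\}$ be a Poisson process on $\mathbb R^2\times(0,\infty)$ with intensity $d\xi\,F(dr)$. Let $X(t)$ be the number of grains $\xi_i+\operatorname{diag}(R_i^p,R_i^q)B$ that contain $t$. For $\gamma>0$ put

$$S_\lambda(x,y)=\int_{(0,\lambda x]\times(0,\lambda^\gamma y]}(X(t)-\mathbb EX(t))\,dt,\qquad x,y>0 .$$

### The limit fields

Write $\nu(dr)=c\,r^{-1-\alpha}dr$ and $\Psi(w)=e^{iw}-1-iw$. For $1<\beta<2$, the totally skewed $\beta$-stable exponent is

$$\psi_\beta(\theta)=\int_0^\infty\Psi(\theta w)\frac{dw}{w^{1+\beta}}
=-\frac{\Gamma(2-\beta)\cos(\pi\beta/2)}{\beta(1-\beta)}\,|\theta|^\beta\Big(1-i\operatorname{sgn}(\theta)\tan\frac{\pi\beta}2\Big).$$

Let $\ell(t)$ be the length of the vertical section of $B$ at abscissa $t$, and set

$$\gamma_+=\frac{\alpha-p}{p},\qquad \gamma_-=\frac q{\alpha-q},\qquad \alpha_+=\frac{\alpha-p}q,\qquad H_+=\frac{2-\alpha+p}{2p},$$

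$$J_x(u,r)=r^q\int_0^x\ell\Big(\frac{t-u}{r^p}\Big)dt,\qquad
\sigma_+^2=\iint J_1^2\,du\,\nu(dr),\qquad
\tilde\sigma_+^2=\frac{c(\gamma-\gamma_+)}{2q}\int\ell^2 .$$

The following fields occur.

* $L_\alpha(x,y)=Z((0,x]\times(0,y])$, where $Z$ is an independently scattered random measure with $\log\mathbb Ee^{i\theta Z(A)}=c|B|^\alpha|A|\,\psi_\alpha(\theta)$.
* $L_+$, for $\alpha<2-p$, is the Lévy process with $\log\mathbb Ee^{i\theta L_+(1)}=\frac cq\big(\int\ell^{\alpha_+}\big)\psi_{\alpha_+}(\theta)$.
* $I_+(x,y)$ is the integral of $J_x(u,r)\mathbf 1_{(0,y]}(v)$ against a compensated Poisson measure with intensity $du\,dv\,\nu(dr)$.
* $\mathcal B_{H_1,H_2}$ is the fractional Brownian sheet: the centred Gaussian field with covariance
$$\tfrac14\big(x^{2H_1}+x'^{\,2H_1}-|x-x'|^{2H_1}\big)\big(y^{2H_2}+y'^{\,2H_2}-|y-y'|^{2H_2}\big).$$

The mirror objects $\alpha_-,H_-,\sigma_-,L_-,I_-$ are obtained by exchanging $p$ with $q$ and $x$ with $y$, and replacing $\ell$ by the horizontal section length $\ell_*$. Finally, $\tilde\sigma_-^2=\frac{c(1-\gamma/\gamma_-)}{2p}\int\ell_*^2$.

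**Theorem 1.** *As $\lambda\to\infty$, the finite-dimensional distributions of $S_\lambda/n$ converge as follows. Each limit is well defined in its range of parameters.*

| Case | Parameters | Normalisation $n$ | Limit |
|---|---|---|---|
| A | $\gamma_-<\gamma<\gamma_+$ | $\lambda^{(1+\gamma)/\alpha}$ | $L_\alpha$ |
| B | $\gamma=\gamma_+$ | $\lambda^{1/p}$ | $I_+$ |
| C | $\gamma>\gamma_+,\ \alpha<2-p$ | $\lambda^{1+\gamma/\alpha_+}$ | $xL_+(y)$ |
| D | $\gamma>\gamma_+,\ \alpha=2-p$ | $\lambda^{1+\gamma/2}\sqrt{\log\lambda}$ | $\tilde\sigma_+\mathcal B_{1,1/2}$ |
| E | $\gamma>\gamma_+,\ \alpha>2-p$ | $\lambda^{H_++\gamma/2}$ | $\sigma_+\mathcal B_{H_+,1/2}$ |
| B′ | $\gamma=\gamma_-$ | $\lambda^{\gamma/q}$ | $I_-$ |
| C′ | $\gamma<\gamma_-,\ \alpha<1+p$ | $\lambda^{\gamma+1/\alpha_-}$ | $yL_-(x)$ |
| D′ | $\gamma<\gamma_-,\ \alpha=1+p$ | $\lambda^{\gamma+1/2}\sqrt{\log\lambda}$ | $\tilde\sigma_-\mathcal B_{1/2,1}$ |
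| E′ | $\gamma<\gamma_-,\ \alpha>1+p$ | $\lambda^{\gamma H_-+1/2}$ | $\sigma_-\mathcal B_{1/2,H_-}$ |

### Previous work

Theorem 1 is the main result of Pilipauskaitė and Surgailis [1, Theorems 2.1–2.5]. They assume in addition that $F$ has a density asymptotic to $cr^{-1-\alpha}$ and that $\partial B$ has measure zero.

The stable, Gaussian and intermediate regimes go back to work on network traffic [2, 3], and in the isotropic spatial setting to [4, 5]. Later papers treat operator-scaling balls [6], boxes with independent sides [7], and nonlinear functions of the isotropic model [8]. The last includes short proofs of the three isotropic limits. These papers also treat the regimes separately, and their results do not contain Theorem 1. I know of no simpler proof of it than the one in [1].

That proof has five parts, one for each of A–E. It uses three different changes of variables, and establishes a kernel limit and a domination bound in each part. Four parts then invoke a lemma on rescaled densities, adapted from [4, 5]. Case D needs a longer argument with six error terms. The existence of $I_\pm$ is a separate proposition.

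### What is new

1. **The geometry is treated once.** Lemma 2 puts all dependence on the shapes of the grain and the window into one bounded continuous function. The degenerate kernels in A, C and D correspond to corners of its domain and need no separate limit argument.
2. **The analysis does not refer to the nine regimes.** Theorem 3 has two cases and one formula for the normalising exponent. The thresholds $\gamma_\pm$, $2-p$ and $1+p$ appear only when that formula is evaluated.
3. **The logarithmic case is a single dominated convergence.** The density lemma is not needed, and the existence of the limits follows from the bounds already in the proof.
4. **The result is more general.** We need no density for $F$ and no condition on $\partial B$. Theorem 3 holds for all bounded, compactly supported test functions in any dimension. To my knowledge it is new for $d\ge3$.

We use no result from [1]. Its covariance asymptotics and traffic application are separate results, not treated here. Besides Lévy's continuity theorem, we use one textbook fact [9, Chapter 12].

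> **(P)** If $\int\min(|g|,g^2)\,d\mu<\infty$, then the integral of $g$ against a compensated Poisson measure with intensity $\mu$ exists. Its characteristic function is $\theta\mapsto\exp\int\Psi(\theta g)\,d\mu$.

Starting from (P) is standard in this subject [1, 4, 5]. The quantile transform used below is classical. So is writing a convolution as a marginal of a rotated product, as in proofs of the sharp Young inequality [10].

## 2. One formula for all scales

We work in $\mathbb R^d$, since this costs nothing. Products, quotients and trigonometric functions of vectors are taken coordinatewise.

Fix $\gamma_j>0$ and $p_j>0$ with $\sum_j p_j=1$. Write $\bar\gamma=\sum_j\gamma_j$, $\lambda^{\boldsymbol\gamma}=(\lambda^{\gamma_j})_j$ and $r^{\mathbf p}=(r^{p_j})_j$. The grains are now $\xi_i+R_i^{\mathbf p}B$, with $B\subset\mathbb R^d$ bounded and Borel. For a real bounded Borel function $\varphi$ with compact support, put

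$$S_\lambda(\varphi)=\int\varphi(t/\lambda^{\boldsymbol\gamma})\,(X(t)-\mathbb EX(t))\,dt .$$

Constants $C$ depend only on $\varphi$ and the model.

For $\omega\in[0,\pi/2]^d$ and $\theta\ge0$ define

$$K_\omega(u)=\int_{\mathbb R^d}\varphi(u\cos\omega+w\sin\omega)\,\mathbf 1_B(w\cos\omega-u\sin\omega)\,dw,$$

$$G(\omega,\theta)=\int_{\mathbb R^d}\Psi_\theta(K_\omega(u))\,du,$$

where $\Psi_\theta(y)=\theta^{-2}\Psi(\theta y)$ for $\theta>0$ and $\Psi_0(y)=-y^2/2$.

To a grain of volume parameter $r$ we attach angles $\omega=\omega(\lambda,r)$ and an overlap size $h=h(\lambda,r)$ by

$$\tan\omega_j=\frac{r^{p_j}}{\lambda^{\gamma_j}},\qquad h=\prod_j h_j,\qquad h_j=r^{p_j}\cos\omega_j=\lambda^{\gamma_j}\sin\omega_j . \tag{2}$$

**Lemma 2.** *The function $G$ is continuous on $[0,\pi/2]^d\times[0,\infty)$, and*

$$|G(\omega,\theta)|\le C\min(1,1/\theta). \tag{3}$$

*For every $n>0$ we have $\mathbb Ee^{iS_\lambda(\varphi)/n}=e^{W_\lambda}$, where*

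$$W_\lambda=\frac{\lambda^{\bar\gamma}}{n^2}\int r\,h\,G(\omega,h/n)\,F(dr). \tag{4}$$

*Proof.* The function $\Phi=\varphi\otimes\mathbf 1_B$ is bounded and vanishes outside a ball centred at the origin of $\mathbb R^{2d}$. The kernel $K_\omega$ is a marginal of $\Phi\circ O_\omega$, where $O_\omega$ rotates each plane $(u_j,w_j)$ through the angle $\omega_j$. Hence

$$|K_\omega(u)|\le C\,\mathbf 1_{\{|u|\le C\}}\quad\text{for all }\omega, \tag{5}$$

and

$$\|K_\omega-K_{\omega'}\|_1\le\|\Phi\circ O_\omega-\Phi\circ O_{\omega'}\|_1\to0\quad\text{as }\omega\to\omega'.$$

The last limit is clear for continuous $\Phi$ with compact support. It extends to $L^1$ by density, because rotations preserve measure.

Now $\Psi_\theta(0)=0$ and $|\Psi_\theta'(y)|\le\min(|y|,2/\theta)$. With (5), this gives (3), and also $|G(\omega,\theta)-G(\omega',\theta)|\le C\|K_\omega-K_{\omega'}\|_1$ uniformly in $\theta$. Continuity in $\theta$ follows by bounded convergence. So $G$ is jointly continuous.

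The variable $S_\lambda(\varphi)$ is the compensated Poisson integral of

$$f(\xi,r)=\int\varphi(t/\lambda^{\boldsymbol\gamma})\,\mathbf 1_B\big((t-\xi)/r^{\mathbf p}\big)\,dt,$$

which is integrable because $F$ has finite mean. By (P), $W_\lambda=\iint\Psi(f/n)\,d\xi\,F(dr)$. Write $\lambda^{\boldsymbol\gamma}=\rho\cos\omega$ and $r^{\mathbf p}=\rho\sin\omega$ with $\rho\in(0,\infty)^d$, and substitute

$$\xi=\rho u,\qquad t=\lambda^{\boldsymbol\gamma}(u\cos\omega+w\sin\omega).$$

Then $(t-\xi)/r^{\mathbf p}=w\cos\omega-u\sin\omega$ and $dt=h\,dw$, so $f=hK_\omega(u)$. Also $d\xi=(\prod_j\rho_j)\,du=(\lambda^{\bar\gamma}r/h)\,du$. This gives (4). ∎

We next replace $F$ by the exact power law $\nu$. Let $\eta_0=(c/\alpha)^{1/\alpha}$, so that $\nu$ restricted to $(\eta_0,\infty)$ is a probability measure. The quantile map

$$T(\eta)=\inf\{r>0:F(r,\infty)\le\nu(\eta,\infty)\}$$

carries this measure to $F$. By (1), $T(\eta)\sim\eta$ as $\eta\to\infty$. Since $T$ is nondecreasing, it follows that $T(\eta)\le C\eta$ for all $\eta>\eta_0$. Thus

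$$W_\lambda=\frac{\lambda^{\bar\gamma}}{n^2}\int_{\eta_0}^\infty r\,h\,G(\omega,h/n)\,\nu(d\eta),\qquad r=T(\eta). \tag{6}$$

## 3. The limit

For real $z$ define

$$M(z)=\sum_j\min(\gamma_j,p_jz),\qquad N(z)=\sum_j\max(\gamma_j,p_jz)-\alpha z,$$

$$V(z)=N(z)+2M(z)=\bar\gamma+(1-\alpha)z+M(z).$$

As motivation, about $\lambda^{N(z)}$ grains of volume of order $\lambda^z$ meet the window. Each overlaps it in a volume of order $\lambda^{M(z)}$, so together they contribute a variance of order $\lambda^{V(z)}$. We therefore maximise $V$ over the sizes that occur, those with $N\ge0$.

The slopes of $N$ are at most $1-\alpha<0$, and $N(0)>0$. So $N$ has a unique zero $z^*$, and $z^*>0$. The function $V$ is concave and piecewise linear, with kinks exactly at the points $\gamma_j/p_j$, and $V'(0)=2-\alpha>0$. Put

$$H=\tfrac12\max_{z\le z^*}V(z).$$

The maximisers form an interval $[z_1,z_2]$ with $0<z_1\le z_2\le z^*$.

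For $s>0$, let $\omega^z_j(s)$ equal $0$, $\arctan s^{p_j}$ or $\pi/2$ according as $p_jz$ is less than, equal to or greater than $\gamma_j$. Let

$$k^z(s)=\prod_{j:\,p_jz\le\gamma_j}s^{p_j}\cos\omega^z_j(s).$$

**Theorem 3.**

**(a) Peak.** *Suppose $z_1=z_2=z$, and take $n=\lambda^H$. Put $\kappa=1$ if $z=z^*$, and $\kappa=0$ if $z<z^*$. Then*

$$W_\lambda\to\int_0^\infty s\,k^z(s)\,G\big(\omega^z(s),\kappa k^z(s)\big)\,\nu(ds),$$

*and the integral converges absolutely.*

**(b) Plateau.** *Suppose $z_1<z_2$, and take $n=\lambda^H\sqrt{\log\lambda}$. Put $\omega^\circ_j=\pi/2$ if $\gamma_j\le p_jz_1$, and $\omega_j^\circ=0$ otherwise. Then*

$$W_\lambda\to c\,(z_2-z_1)\,G(\omega^\circ,0)=-\tfrac c2(z_2-z_1)\|K_{\omega^\circ}\|_2^2 .$$

*Proof.* For any $z$, write $r=\lambda^zs_\lambda$ and $h=\lambda^{M(z)}k_\lambda$. By (2), $\tan\omega_j=\lambda^{p_jz-\gamma_j}s_\lambda^{p_j}$. Also $k_\lambda$ is a product of $d$ factors. The $j$th equals $s_\lambda^{p_j}\cos\omega_j$ if $p_jz\le\gamma_j$, and equals $\sin\omega_j$ if $p_jz\ge\gamma_j$; at equality both expressions are valid. Hence

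$$s_\lambda\to s>0\quad\Longrightarrow\quad\omega\to\omega^z(s),\quad k_\lambda\to k^z(s). \tag{7}$$

The one-sided derivatives of $M$ are $M'(z-)=\sum_{p_jz\le\gamma_j}p_j$ and $M'(z+)=\sum_{p_jz<\gamma_j}p_j$. Bounding the sines and cosines by $1$ gives, for both signs,

$$k_\lambda\le s_\lambda^{M'(z\pm)}. \tag{8}$$

**(a)** Substitute $\eta=\lambda^zs$ in (6). Since $V(z)=2H$,

$$W_\lambda=\int_{\eta_0\lambda^{-z}}^\infty s^{-\alpha}s_\lambda k_\lambda\,G\big(\omega,\lambda^{-N(z)/2}k_\lambda\big)\,\frac{c\,ds}s .$$

Here $s_\lambda\to s$, $s_\lambda\le Cs$ and $\lambda^{-N(z)/2}\to\kappa$. By (7) and the continuity of $G$, the integrand has the required pointwise limit.

By (3) and (8), the integrand with respect to $ds/s$ is bounded in modulus by $Cs^{V'(z\pm)}$, for both signs. Since $z$ is the unique maximiser, $V'(z-)>0$, which gives domination on $(0,1]$.

If $z<z^*$, then also $V'(z+)<0$, which gives domination on $[1,\infty)$. If $z=z^*$, then $N(z)=0$ and (3) gives $k_\lambda|G|\le C$, so $Cs^{1-\alpha}$ dominates on $[1,\infty)$. Dominated convergence proves (a).

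**(b)** Substitute $\eta=\lambda^z$ in (6), so that $z$ is now the integration variable. The Jacobian cancels the logarithm in $n^2$:

$$W_\lambda=c\int_{\log\eta_0/\log\lambda}^\infty Q_\lambda(z)\,dz,\qquad
Q_\lambda(z)=\lambda^{V(z)-2H}s_\lambda k_\lambda\,G\Big(\omega,\frac{\lambda^{M(z)-H}k_\lambda}{\sqrt{\log\lambda}}\Big).$$

We have $s_\lambda\le C$, and so $k_\lambda\le C$ by (8), uniformly in $z$. A concave function that is constant on an interval is maximal there, so $V\le2H$ on all of $\mathbb R$. The affine function $V-M$ has slope $1-\alpha$, and its value at $z^*$ is $V(z^*)/2\le H$. The two bounds in (3) therefore give

$$|Q_\lambda(z)|\le C\min\Big(\lambda^{V(z)-2H},\ \lambda^{-(\alpha-1)(z-z^*)}\sqrt{\log\lambda}\Big). \tag{9}$$

For $\lambda\ge e$ and real $a$ we have $\sqrt{\log\lambda}\le\lambda$ and $\min(1,\lambda^a)\le e^a$. Thus $|Q_\lambda(z)|\le Ce^{1-(\alpha-1)(z-z^*)}$. This is integrable on $(-1,\infty)$, which contains the range of integration for large $\lambda$.

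For $z\notin[z_1,z_2]$, (9) shows that $Q_\lambda(z)\to0$: use the first bound if $z\le z^*$ and the second if $z>z^*$.

For $z\in(z_1,z_2)$ we have $V(z)=2H$, $M(z)-H=-N(z)/2<0$ and $s_\lambda\to1$. Such a $z$ is not a kink, so (7) gives $\omega\to\omega^\circ$ and $k_\lambda\to1$. Hence $Q_\lambda(z)\to G(\omega^\circ,0)$. Dominated convergence proves (b). ∎

**The limits as random fields.** The limit in (b) is the exponent of a centred Gaussian field indexed by $\varphi$. In (a), put

$$g(u,s)=k^z(s)K_{\omega^z(s)}(u),\qquad \mu(du,ds)=\frac{s}{k^z(s)}\,du\,\nu(ds).$$

The kernel $g$ is linear in $\varphi$, and by the definition of $G$,

$$\lim W_\lambda=\int\Psi(g)\,d\mu\quad\text{if }z=z^*,\qquad\quad \lim W_\lambda=-\frac12\int g^2\,d\mu\quad\text{if }z<z^*. \tag{10}$$

In the second case $g\in L^2(\mu)$ by Theorem 3, and the limit is Gaussian. In the first, (5) and the limit of (8) give

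$$\int\min(|g|,g^2)\,d\mu\le C\int_0^\infty\min\big(s^{1-\alpha},s^{V'(z-)}\big)\frac{ds}s<\infty .$$

So by (P), the compensated Poisson integral of $g$ exists and is the limit.

## 4. Proof of Theorem 1

No estimates remain. We evaluate Theorem 3 for $d=2$, $\mathbf p=(p,q)$ and $\boldsymbol\gamma=(1,\gamma)$.

Exchanging the coordinates reflects $B$ and replaces $(p,\lambda,\gamma)$ by $(q,\lambda^\gamma,1/\gamma)$. This preserves A and exchanges B–E with B′–E′. The identity $\log\lambda^\gamma=\gamma\log\lambda$ accounts for the form of $\tilde\sigma_-$. Since $\gamma_-<q/p<\gamma_+$, it suffices to prove A–E for $\gamma\ge q/p$.

For $z\le\gamma/q$ we have

$$M(z)=\min(1,pz)+qz,\qquad N(z)=\max(1,pz)+\gamma-\alpha z .$$

In particular $N(\gamma/q)=(1-\alpha)\gamma/q<0$. So $z^*<\gamma/q$, and the second limiting angle is always $0$.

Next, $N(1/p)=\gamma-\gamma_+$, which locates $z^*$ relative to $1/p$. The slope of $V$ is $2-\alpha$ to the left of $1/p$, and $2-p-\alpha$ on $(1/p,\gamma/q)$. This gives the following table, and with it all the normalisations in Theorem 1.

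| Case | Maximisers | $H$ | First angle $\omega_1$ | $k^z(s)$ |
|---|---|---|---|---|
| A | $z^*=(1+\gamma)/\alpha<1/p$ | $(1+\gamma)/\alpha$ | $0$ | $s$ |
| B | $z^*=1/p$ | $1/p$ | $\arctan s^p$ | $s\cos\omega_1$ |
| C | $z^*=\gamma/(\alpha-p)>1/p$ | $1+\gamma/\alpha_+$ | $\pi/2$ | $s^q$ |
| D | $[1/p,\ \gamma/(2q)]$ | $1+\gamma/2$ | $\pi/2$ | not needed |
| E | $1/p<z^*$ | $H_++\gamma/2$ | $\arctan s^p$ | $s\cos\omega_1$ |

Take a finite sum $\varphi=\sum_m a_m\mathbf 1_{(0,x_m]\times(0,y_m]}$, so that $S_\lambda(\varphi)=\sum_m a_mS_\lambda(x_m,y_m)$. By Lévy's continuity theorem, it suffices to recognise $\lim W_\lambda$ as the exponent of the same linear combination of the claimed limit field. Put

$$\bar\varphi(v)=\int\varphi(t,v)\,dt=\sum_m a_mx_m\mathbf 1_{(0,y_m]}(v).$$

Since $\omega_2=0$, the kernel at a point $(u,v)\in\mathbb R^2$ is

$$K_\omega(u,v)=\int_{\mathbb R}\varphi(u\cos\omega_1+w\sin\omega_1,\,v)\,\ell(w\cos\omega_1-u\sin\omega_1)\,dw. \tag{11}$$

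It equals $|B|\varphi(u,v)$ when $\omega_1=0$, and $\ell(-u)\bar\varphi(v)$ when $\omega_1=\pi/2$.

**Case A.** By (10), the limit is

$$\iiint\Psi(s|B|\varphi(u,v))\,du\,dv\,\nu(ds)=c|B|^\alpha\iint\psi_\alpha(\varphi(u,v))\,du\,dv .$$

This is the exponent of $\sum a_mL_\alpha(x_m,y_m)$.

**Case C.** By (10) and the substitution $w=s^q\ell(u)$, the limit is

$$\iiint s^p\,\Psi(s^q\ell(u)\bar\varphi(v))\,du\,dv\,\nu(ds)=\frac cq\Big(\int\ell^{\alpha_+}\Big)\int\psi_{\alpha_+}(\bar\varphi(v))\,dv .$$

This is the exponent of $\sum a_mx_mL_+(y_m)$.

**Case D.** Here $\gamma_+=2q/p$, so $z_2-z_1=(\gamma-\gamma_+)/(2q)$. By Theorem 3(b), the limit is

$$-\tfrac12\tilde\sigma_+^2\int\bar\varphi^2=-\tfrac12\tilde\sigma_+^2\sum_{m,m'}a_ma_{m'}\,x_mx_{m'}\min(y_m,y_{m'}).$$

This is the exponent of $\tilde\sigma_+\sum a_m\mathcal B_{1,1/2}(x_m,y_m)$.

**Cases B and E.** Put $u=u'\cos\omega_1$, so that $\mu$ becomes $du'\,dv\,\nu(ds)$. Substituting $t=u\cos\omega_1+w\sin\omega_1$ in (11) and using $\tan\omega_1=s^p$ gives

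$$g=s^q\int\varphi(t,v)\,\ell\Big(\frac{t-u'}{s^p}\Big)dt=\sum_m a_mJ_{x_m}(u',s)\,\mathbf 1_{(0,y_m]}(v).$$

In case B, (10) and the bound following it show that $I_+$ exists and is the limit.

In case E, (10) shows that $\sigma_+<\infty$ and that the limit is centred Gaussian with covariance $\langle J_x,J_{x'}\rangle\min(y,y')$. The inner product is that of $L^2(du\,\nu(ds))$. The scaling $(u,s)\mapsto(xu,x^{1/p}s)$ gives

$$\|J_x\|^2=x^{1+(2-\alpha)/p}\|J_1\|^2=\sigma_+^2x^{2H_+}.$$

For $x>x'$, the function $J_x-J_{x'}$ is a translate of $J_{x-x'}$ in $u$. By polarisation,

$$\langle J_x,J_{x'}\rangle=\tfrac12\sigma_+^2\big(x^{2H_+}+x'^{\,2H_+}-|x-x'|^{2H_+}\big).$$

So the limit is $\sigma_+\mathcal B_{H_+,1/2}$. This completes the proof of Theorem 1. ∎

## References

1. V. Pilipauskaitė and D. Surgailis, *Anisotropic scaling of the random grain model with application to network traffic*, J. Appl. Probab. 53 (2016), 857–879. Numbering as in arXiv:1510.07423.
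2. T. Mikosch, S. Resnick, H. Rootzén and A. Stegeman, *Is network traffic approximated by stable Lévy motion or fractional Brownian motion?*, Ann. Appl. Probab. 12 (2002), 23–68.
3. R. Gaigalas and I. Kaj, *Convergence of scaled renewal processes and a packet arrival model*, Bernoulli 9 (2003), 671–703.
4. I. Kaj, L. Leskelä, I. Norros and V. Schmidt, *Scaling limits for random fields with long-range dependence*, Ann. Probab. 35 (2007), 528–550.
5. H. Biermé, A. Estrade and I. Kaj, *Self-similar random fields and rescaled random balls models*, J. Theoret. Probab. 23 (2010), 1110–1141.
6. H. Biermé, O. Durieu and Y. Wang, *Generalized operator-scaling random ball model*, arXiv:1807.00214.
7. F. Aurzada and S. Schwinn, *Scaling limits for a random boxes model*, arXiv:1806.11029.
8. D. Surgailis, *Scaling limits of nonlinear functions of random grain model, with application to Burgers' equation*, arXiv:2212.12203.
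9. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
10. F. Barthe, *Optimal Young's inequality and its converse: a simple proof*, Geom. Funct. Anal. 8 (1998), 234–242.
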